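# Vector bin packing with few small items by two elimination rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lassota, Łukasiewicz and Polak proved that Vector Bin Packing with $k$ small items has a Monte Carlo algorithm running in $O^*(2^k)$ time. We give a short, self-contained proof. We put random weights on the feasible bins and compute the total weight of all solutions by eliminating items: the small ones one at a time, then the large ones two at a time. Each of the two rules is checked by multiplying out a product. The only outside fact used is the existence of finite fields of order $2^b$.

## 1. Introduction

An instance of *Vector Bin Packing with Few Small Items* consists of $n\ge1$ items with sizes in $\mathbb Q_{\ge0}^d$ and an integer $\ell\ge1$. A set of items *fits* if its total size is at most $1$ in every coordinate. The input splits the items into a set $S$ of $k$ *small* items and a set $L$ of *large* items, and no three large items fit together. The question is whether the items can be partitioned into $\ell$ sets, possibly empty, that all fit. The notation $O^*$ hides factors polynomial in the input length.

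**Theorem 1** (Lassota, Łukasiewicz and Polak [8]). *Vector Bin Packing with Few Small Items has a randomized $O^*(2^k)$-time algorithm that rejects every no-instance and accepts every yes-instance with probability at least $3/4$.*

**Previous work.** Bannach et al. [1] introduced the problem and solved it in randomized $O^*(k!\,4^k)$ time. We know of two proofs of Theorem 1, both in [8].

- The main proof encodes sets of small items as integers and reduces the problem to exact-weight perfect matching. It needs a lemma on carries in binary addition, the Isolation Lemma [11], a division-free Pfaffian algorithm [10] with an analysis of its bit complexity, and the FFT.
- The shorter proof, in Appendix A of [8], follows Gutin, Wahlström and Yeo [6]. It needs Pfaffians, Wahlström's sieving lemma [13], the identity $\operatorname{pf}^2=\det$, square roots in characteristic two, Yates's fast zeta transform [14], a determinant algorithm, and the Schwartz–Zippel lemma [12, 15]. It also has the better running time, $O(2^kn^{\omega+o(1)}+2^kkn^2\operatorname{polylog}n)$, not counting the tests of which sets fit.

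Recent work on a related coloured matching problem [7] likewise uses Pfaffians and inclusion–exclusion.

**What is new.** The contribution is the proof in Section 2. It replaces the sieve and the transform by one recurrence, and all the linear algebra by a second recurrence. Both are verified directly from the definition of a sum over solutions. The algorithm makes $O(2^kn^2)$ tests of whether a set fits and $O(2^kn^3)$ operations in a field with $O(n)$ elements. We do not claim a better running time than [8].

Section 3 credits the ideas behind the two recurrences. Section 4, which is not needed for Theorem 1, recovers the sharper running time and the three other applications in [8].

## 2. Proof of Theorem 1

### 2.1 Covers

We may assume $\ell\le n$, by replacing $\ell$ with $\min(\ell,n)$. A set that fits contains at most two large items, so we reject if $|L|>2\ell$. Otherwise we add distinct dummy items of size zero to $L$ until $|L|=2\ell$.

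For any disjoint sets $L$ and $S$ with $|L|$ even, we use the following terms.

- A *bin* is a subset of $L\cup S$ with exactly two elements of $L$. It need not fit.
- A *cover* of $(L,S)$ is a set of bins that contains each element of $L$ exactly once and each element of $S$ at least once. Every cover has $|L|/2$ bins.

*The instance is a yes-instance if and only if some cover consists of bins that fit.* Given a packing, use the dummies to bring each of its $\ell$ sets up to two elements of $L$. Given a cover, delete the dummies and all but one occurrence of each small item.

Let $F$ be the field with $2^b$ elements, where $4\ell\le2^b<8\ell$. It can be constructed in polynomial time by exhaustive search for an irreducible polynomial of degree $b$ over $\mathbb F_2$. A *table* on $(L,S)$ assigns a weight $w(B)\in F$ to every bin $B$. The weight of a cover is the product of the weights of its bins, and we put

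$$
Z(w)=\sum_{\text{covers }C}\ \prod_{B\in C}w(B). \tag{1}
$$

### 2.2 Two elimination rules

**Rule 1 (one small item).** *Let $s\in S$. Define tables on $(L,S\setminus\{s\})$ by*

$$
w_0(B)=w(B),\qquad w_1(B)=w(B)+w(B\cup\{s\}).
$$

*Then $Z(w)=Z(w_1)-Z(w_0)$.*

*Proof.* Every cover of $(L,S)$ arises in exactly one way by taking a cover $C$ of $(L,S\setminus\{s\})$ and adding $s$ to a nonempty set of its bins. The covers that arise from a given $C$ have total weight

$$
\prod_{B\in C}\bigl(w(B)+w(B\cup\{s\})\bigr)-\prod_{B\in C}w(B).
$$

Now sum over $C$. ∎

When $S=\emptyset$, the bins are the pairs $uv=\{u,v\}\subseteq L$, and the covers are the perfect matchings of the complete graph on $L$.

**Rule 2 (two large items).** *Let $S=\emptyset$ and $c=w(pq)\ne0$. Define a table on $(L\setminus\{p,q\},\emptyset)$ by*

$$
w'(uv)=w(uv)+\frac{w(pu)\,w(qv)}{c}+\frac{w(pv)\,w(qu)}{c}.
$$

*Then $Z(w)=c\,Z(w')$.*

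*Proof.* Multiply out $c\,Z(w')$. Each term corresponds to a perfect matching of $L\setminus\{p,q\}$ in which some $j\ge0$ edges are oriented. An unoriented edge $uv$ contributes the factor $w(uv)$, and an oriented edge $u\to v$ contributes $w(pu)w(qv)/c$.

Fix the unoriented edges, the set of $j$ tails and the set of $j$ heads. All $j!$ ways of joining the tails to the heads give the same term. For $j\ge2$ these terms cancel, because $j!$ is even and $F$ has characteristic two.

The terms with $j=0$ are the weights of the perfect matchings of $L$ that contain $pq$. The terms with $j=1$ are the weights of those that do not: replace $u\to v$ by the two edges $pu$ and $qv$. ∎

### 2.3 The algorithm

For every bin $B$ that fits, choose $w(B)\in F$ uniformly and independently. Give all other bins weight $0$. **Accept if and only if $Z(w)\ne0$.** By the two rules, the following procedure computes $Z(w)$.

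```
Eval(w):                                 (w is a table on (L,S))
    if S ≠ ∅:  pick s ∈ S and return Eval(w₁) − Eval(w₀)
    if L = ∅:  return 1
    if all weights are 0:  return 0
    pick p,q with w(pq) ≠ 0 and return w(pq) · Eval(w′)
```

Building the initial table takes $\binom{2\ell}{2}2^k$ tests of whether a set fits. At depth $i\le k$ of the recursion there are $2^i$ tables with $\binom{2\ell}{2}2^{k-i}$ entries each, so each of these levels costs $O(2^k\ell^2)$ field operations. Each of the $2^k$ tables at depth $k$ needs at most $\ell$ applications of Rule 2, at $O(\ell^2)$ operations each. The total is $O(2^k(k\ell^2+\ell^3))=O(2^kn^3)$ field operations, so the running time is $O^*(2^k)$.

### 2.4 The error probability

On a no-instance every cover contains a bin of weight $0$, so $Z(w)=0$.

On a yes-instance, fix a cover $\{B_1,\dots,B_\ell\}$ whose bins fit. Let $Z_i$ be the sum (1) restricted to the covers containing $B_1,\dots,B_i$, with the factors $w(B_1),\dots,w(B_i)$ left out. Then $Z_0=Z(w)$, $Z_\ell=1$, and

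$$
Z_{i-1}=w(B_i)\,Z_i+R_i,
$$

where neither $Z_i$ nor $R_i$ involves $w(B_i)$. If all other weights are fixed and $Z_i\ne0$, then exactly one value of $w(B_i)$ makes $Z_{i-1}=0$. So the event "$Z_i\ne0$ and $Z_{i-1}=0$" has probability at most $1/|F|$. If $Z(w)=0$, this event occurs for some $i$. Hence

$$
\Pr[Z(w)=0]\le \ell/|F|\le1/4 .
$$

This proves Theorem 1. ∎

## 3. Origins of the ideas

The dummy items are from [8]. The sum (1) is the polynomial tested in Appendix A of [8], with its sieving variables set to $1$. Earlier, Björklund [2] tested such sums for exact covers in characteristic two, by combining inclusion–exclusion with Lovász's randomized matching test [9].

Unrolling Rule 1 gives the inclusion–exclusion formula for set covers interleaved with Yates's algorithm, which are the two ingredients of [3]. Rule 2 is the characteristic-two form of the classical pivot step for Pfaffians (see [5]). Section 2.4 is the usual Schwartz–Zippel argument for a multilinear polynomial.

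The saving comes from applying these steps to the sum (1) itself. The earlier proofs encode the solutions inside a Pfaffian, and then need separate results to evaluate it and to extract the relevant part quickly. Here each rule turns a sum of the form (1) into smaller sums of the same form, and the rules themselves are the algorithm.

Each rule handles a special case that any proof of Theorem 1 must solve. Given a graph $H$, take one item per vertex and one coordinate per edge. In that coordinate, give the two endpoints size $1$ and all other items size $0$. The sets that fit are then the independent sets of $H$.

- With all items small, Theorem 1 decides $\ell$-colourability in $O^*(2^n)$ time. This is the work of Rule 1.
- Add a coordinate in which every item has size $1/2$, declare all items large, and take $\ell=n/2$. Then Theorem 1 decides in polynomial time whether the complement of $H$ has a perfect matching. This is the work of Rule 2.

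## 4. Supplements

### 4.1 The sharper running time

For a table $w$ with $S=\emptyset$, let $W$ be the symmetric $L\times L$ matrix with entries $w(uv)$ and zero diagonal. In characteristic two, $\det W=\sum_\pi\prod_uW_{u,\pi(u)}$. The terms of $\pi$ and $\pi^{-1}$ are equal, so they cancel unless $\pi=\pi^{-1}$. Terms in which $\pi$ has a fixed point vanish. What remains is the sum of the squared weights of the perfect matchings, as in [2]. Squaring is additive in $F$, so $\det W=Z(w)^2$.

For the initial table, Rule 1 therefore expresses $Z(w)^2$ as a sum of $2^k$ determinants. An $N\times N$ determinant over a field can be computed with $N^{\omega+o(1)}$ operations, where $\omega$ is the matrix multiplication exponent [4]. So we can test $Z(w)\ne0$ with $O(2^k(kn^2+n^{\omega+o(1)}))$ field operations, each taking $\operatorname{polylog}n$ time. This is the bound of [8, Appendix A].

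### 4.2 The other applications

Sections 2.2–2.4 use no property of fitting sets. They apply to any family of *allowed* bins that can be recognized in polynomial time. This gives $O^*(2^k)$-time Monte Carlo algorithms for the three other problems in [8]. These include Vector Bin Covering, to which the authors remark that their Appendix A does not seem to extend.

**Perfect Matching with Hitting Constraints.** We are given a graph $G$ of even order and edge sets $E_1,\dots,E_k$. We want a perfect matching that contains distinct edges $e_1\in E_1,\dots,e_k\in E_k$. Take $L=V(G)$ and $S=\{s_1,\dots,s_k\}$. Allow the bins $e$ for $e\in E(G)$ and $e\cup\{s_i\}$ for $e\in E_i$. The desired matching exists exactly when there is a cover by allowed bins.

For the remaining two problems we use the dummy and blocker items of [8]. In the next statement, $L$ and $S$ are any split of the $n$ items into large and small ones, with $|S|=k$.

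**Proposition 2.** *Let "good" be a polynomial-time testable property of sets of items. Suppose the items have nonnegative integer profits bounded by a polynomial in $n$. Given integers $0\le h,a\le n$ and $P$, one can decide in $O^*(2^k)$ time, with one-sided error at most $1/4$, whether there are $h$ disjoint good sets, each with at most two large items, that together have exactly $a$ large items and profit at least $P$.*

*Proof.* Reject unless $a\le\min(2h,|L|)$. Extend $L$ to a set $L^*$ by adding a set $D$ of $2h-a$ dummies, $|L|-a$ blockers, and two more elements $g,g'$. Then $|L^*|=2m$, where $m=h+|L|-a+1$. Allow three kinds of bins on $(L^*,S)$:

1. bins $B\subseteq L\cup D\cup S$ for which $B\setminus D$ is good;
2. pairs consisting of a blocker and an item of $L$;
3. the sets $\{g,g'\}\cup Y$ with $Y\subseteq S$.

A partition of $L^*\cup S$ into allowed bins has one bin of the third kind and $|L|-a$ of the second. It therefore has $h$ bins of the first kind, which hold exactly $a$ items of $L$. Conversely, any $h$ sets as in the statement extend to such a partition.

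Let $\rho(B)$ be the profit of $B\setminus D$ for bins of the first kind, and $0$ for all other bins. Put $e(B)=|B\cap S|+(mk+1)\rho(B)$. For any cover, $\sum_B|B\cap S|$ lies between $k$ and $mk$, and it equals $k$ exactly when the cover is a partition. So a cover has $\sum_Be(B)=k+(mk+1)P'$, for an integer $P'$, exactly when it is a partition of profit $P'$.

Choose random weights $w$ on the allowed bins as before. The value of $Z$ on the table $B\mapsto w(B)x^{e(B)}$ is a polynomial in $x$ of degree at most $m\max_Be(B)=n^{O(1)}$. Take $F$ of characteristic two and of polynomial size exceeding both this bound and $4m$. Evaluate the polynomial at every $x\in F$ and interpolate.

Now add the coefficients of $x^{k+(mk+1)P'}$ over all $P'\ge P$. The result is the sum (1) restricted to partitions of profit at least $P$. Accept if it is nonzero. Section 2.4 applies to this restricted sum, with $m$ in place of $\ell$. ∎

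**Vector Multiple Knapsack.** No three large items fit together, profits are polynomially bounded, and we want $\ell$ disjoint sets that fit and have total profit at least $P$. Apply Proposition 2 for every $a$, with $h=\min(\ell,n)$ and with "good" meaning "fits".

**Vector Bin Covering.** Here "good" means "covers a bin", a polynomial-time testable property that is preserved under adding items. Any three large items form a good set. We want a partition of the items into $\ell$ good sets. If $\ell>n$, the answer is yes exactly when the empty set is good.

Otherwise, apply Proposition 2 with zero profits and $P=0$, for all $0\le h\le\ell$ and $0\le a\le|L|-3(\ell-h)$. Given a solution, its parts with at most two large items satisfy one of these tests. Conversely, given the $h$ sets, form $\ell-h$ triples from the unused large items and add all leftover items to any one part.
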